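\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dyn}[theorem]{Dynamics}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
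\newcommand{\tw}{\widetilde{w}}
\newcommand{\htau}{\widehat{\tau}}

\begin{document}

\title[An exact Kesten--Stigum criterion with interactions]{Infinite-horizon spinal constructions and an exact Kesten--Stigum criterion for branching processes with interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study structured populations in continuous time in which the motion and the reproduction of each individual depend on the whole population. We extend the Girsanov-type formula for the $\psi$-spine to an infinite horizon and determine the event on which it holds. Provided an integral measuring the effect of the other individuals on the spine is finite, the additive martingale stays finite under the spinal law if and only if one explicit integral along the spine converges. No logarithmic moment, supercriticality, recurrence or non-explosion hypothesis is needed. We show that the proviso cannot be removed: without it, the weight and the jump rates seen from the spine do not determine the answer. We deduce optimal $L\log L$ conditions for interacting populations, and a necessary and sufficient condition for mean convergence in branching processes with a general type space.
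\end{abstract}

\maketitle

\section*{Introduction}

Spinal constructions describe a branching process, biased by one of its additive martingales, as a process with a distinguished line of descent. They were developed by Chauvin and Rouault \cite{CR} and by Lyons, Pemantle and Peres \cite{LPP}, who obtained in this way a short proof of the Kesten--Stigum theorem \cite{KS}. The martingale converges in mean exactly when it remains finite under the biased law. To check this, one usually compares it with the weight of the spine plus the weights at birth of the siblings of the spine.

Conditions that are both necessary and sufficient are known for particular families. These include finitely many types \cite{KLPP}, general types under a uniform Perron--Frobenius assumption \cite{AH}, branching random walks \cite{Lyons,AI}, and countably many types with a positive recurrent mean matrix \cite{AD}. Iyer \cite{Iyer} recently settled the case of a single type in a varying environment. For an arbitrary type space, Athreya \cite{Athreya} and Biggins and Kyprianou \cite{BK} give a sufficient condition and a different necessary one; see also \cite{BBC}. All these works use the independence of the subtrees.

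This independence is lost when individuals interact. Bansaye \cite{Bansaye} built a spine for such populations from a weight function $\psi$ that depends on the individual and on the population, and gave an $L\log L$ criterion for a single type. Medous \cite{Medous} extended the construction to continuous traits moving along a flow. Related constructions are used to study lineages and genealogies in \cite{Kubasch,AFS}. The main result of \cite{Medous} is a Girsanov-type formula at a fixed time. Its behavior in large time is the subject of \cite[Theorem 3.2]{Medous}, which gives a sufficient condition for mean convergence and a sufficient condition for degeneracy. The two conditions involve a supremum and an infimum over all states, and do not match. They require bounds on the growth rate and on the branching rate of the spine. The first one also requires that the reproduction of an individual never change the value of $\psi$ for the others.

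In this article we extend the formula to the terminal time of the process (Theorem \ref{thm:girsanov}), where it holds on the event that the martingale $W$ stays finite. Our main result, Theorem \ref{thm:main}, identifies this event. We introduce two explicit integrals along the spine: $\K$ accounts for its own reproduction, and $\J$ for the effect of the other individuals on its weight. We prove that, almost surely under the spinal law,
\[
\text{on }\{\J<\infty\},\qquad W\text{ stays finite}\iff \K<\infty ,
\]
and that the classical comparison with the siblings of the spine is then always sharp. The invariance hypothesis of \cite{Medous} corresponds to $\J=0$. To our knowledge the criterion is new even without interactions. In that case it closes the gap between the two conditions of \cite{BK}, for finite offspring numbers, and contains the criterion of \cite{Iyer}. For interacting populations it yields \cite[Theorem 3.2]{Medous} under weaker hypotheses, uniform $L\log L$ conditions that cannot be improved, and positivity of the limit on survival.

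One would like a criterion along the spine that is valid for every $\psi$. We show that none exists in terms of the weight of the spine and the rates at which this weight jumps. However slowly $\J$ diverges, two weight functions can give the same law to these data, while one martingale converges in mean and the other is degenerate (Theorem \ref{thm:nogo}). For general $\psi$ we are thus left with a Hellinger-type criterion that involves the whole population. It is a case of the classical Kabanov--Liptser--Shiryaev theory \cite[Chapter IV]{JS}, and we include a proof for completeness.

Our argument does not condition on the spine, an operation that is hard to control under interactions. We discount each individual by an additive functional of its lineage, in the spirit of the truncations used for branching random walks, and estimate the jumps of the discounted population under the original law.

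\smallskip
\noindent\textbf{Notation.}
Individuals carry Ulam--Harris--Neveu labels, and $u\preceq v$ means that $u$ is a prefix of $v$. For $b>0$ and $x\in\mathbb{R}$ we put
\[
\phi_b(x):=\frac{x^2}{b+|x|},\qquad \phi:=\phi_1 .
\]
The function $\phi_b$ is even and convex. It satisfies $\phi_b(x)=b\,\phi(x/b)$, $\phi(bx)=b\,\phi_{1/b}(x)$, and
\begin{equation}\label{eq:phi}
\phi_b(x+y)\le 2\phi_b(x)+2\phi_b(y),\qquad
\Big(1\wedge\frac{b}{b'}\Big)\phi_b\le\phi_{b'}\le\Big(1\vee\frac{b}{b'}\Big)\phi_b .
\end{equation}

\section{Definition of the population}\label{sec:model}

Traits belong to a standard Borel space $\X$. We write $\G(t)$ for the finite set of individuals alive at time $t$, $N_t$ for their number, $X^u_t$ for their traits, and $\nu_t:=\sum_{u\in\G(t)}\delta_{X^u_t}$. The initial population is deterministic and non-empty. If $u\in\G(t)$ and $s\le t$, a quantity attached to $u$ at time $s$, such as $X^u_s$, refers to the ancestor of $u$ alive at time $s$. A \emph{state} is a triple $(x,\nu,t)$ where $\nu$ is a finite point measure and $x$ is one of its atoms.

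Between branching events the traits follow a deterministic measurable flow, $X^u_t=\Phi_{s,t}(X^u_s,\nu_s)$, defined for all $t\ge s$. An individual in state $(x,\nu,t)$ is replaced by children with traits $\y=(y^1,\dots,y^n)$ at rate $Q(x,\nu,t;\dd\y)$, where $Q$ is a finite kernel on $\bigcup_{n\ge0}\X^n$. The population then becomes $\nu^+(x,\y):=\nu-\delta_x+\sum_i\delta_{y^i}$. We call \emph{event} the pair $e=(v,\y)$ formed by the label of the parent and the traits of the children. Events have intensity
\[
q_t(\dd e):=\sum_{u\in\G(t-)}\delta_u(\dd v)\,Q(X^u_{t-},\nu_{t-},t;\dd\y),
\]
where $t-$ refers to the value given by the flow before a possible event at time $t$. The total mass of $q_t$ is denoted by $\tau_t$.

We fix a measurable \emph{weight function} $\psi>0$ on states, and set
\[
Z(x,\nu,t;\y):=\sum_{i=1}^n\psi\big(y^i,\nu^+(x,\y),t\big).
\]
The effect of an event $e=(v,\y)$ on an individual $u\in\G(t-)$ is measured by the ratio
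\[
\rho^u_t(e):=\frac{1}{\psi(X^u_{t-},\nu_{t-},t)}\times
\begin{cases}
Z(X^u_{t-},\nu_{t-},t;\y)&\text{if }v=u,\\[2pt]
\psi\big(X^u_{t-},\nu_{t-}^+(X^v_{t-},\y),t\big)&\text{if }v\ne u,
\end{cases}
\]
and we put $\htau^u_t:=\int\rho^u_t\,\dd q_t$. The following is our only standing hypothesis.

\begin{assumption}\label{ass}
Along the flow started from any population at any time, and for each individual $u$, the functions $t\mapsto\tau_t$ and $t\mapsto\htau^u_t$ are finite and locally integrable. The function $t\mapsto\psi(X^u_t,\nu_t,t)$ is locally absolutely continuous, with derivative $G\psi(X^u_t,\nu_t,t)$ for a measurable function $G\psi$.
\end{assumption}

The model of \cite{Medous} corresponds to $\X\subset\mathbb{R}^d$, a flow given by a differential equation, $Q=\sum_nB_nK_n\mathcal{M}_n$ and a smooth $\psi$. The function denoted there by $\mathcal{G}\psi/\psi$ is
\[
\Lambda(X^u_t,\nu_t,t):=\frac{G\psi}{\psi}(X^u_t,\nu_t,t)+\htau^u_t-\tau_t .
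\]

The process is built one event at a time. Let $T_0=0$ and let $T_1<T_2<\cdots$ be the event times, with $T_i=\infty$ if there are fewer than $i$ events. The process is defined up to the \emph{terminal time} $\zeta:=\lim_iT_i\in(0,\infty]$, which may be finite. We denote by $\omega$ the sequence of events with their times, by $\PP$ its law and by $\F$ the $\sigma$-field it generates. We write $\omega_t$ for the time $t$ together with the part of $\omega$ lying in $[0,t]$. Stopping times refer to the natural filtration $(\F_t)$, which is right-continuous.

\section{Results}\label{sec:results}

For $t<\zeta$, the weight of $u\in\G(t)$ and the additive martingale are
\[
w_t(u):=\psi(X^u_t,\nu_t,t)\exp\Big(-\int_0^t\Lambda(X^u_s,\nu_s,s)\,\dd s\Big),\qquad W_t:=\sum_{u\in\G(t)}w_t(u).
\]
Between events,
\begin{equation}\label{eq:drift}
\frac{\dd}{\dd t}w_t(u)=-w_t(u)\int(\rho^u_t-1)\,\dd q_t=w_t(u)\,(\tau_t-\htau^u_t).
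\end{equation}
At an event $e=(v,\y)$, the weight of each $u\ne v$ is multiplied by $\rho^u_t(e)$, and the children of $v$ share the weight $w_{t-}(v)\rho^v_t(e)$. We recall the construction of \cite{Bansaye,Medous}.

\begin{dyn}[$\psi$-spine]
The spine $E_0$ is chosen in $\G(0)$ with probabilities proportional to $\psi$. Traits follow the same flow as before, and events occur with intensity $\rho^{E_{t-}}_t(e)\,q_t(\dd e)$. When the spine branches, the new spine is chosen among its children with probabilities proportional to their values of $\psi$.
\end{dyn}

A \emph{line} of $\omega$ is either an infinite word whose non-empty prefixes are all individuals, or an individual that never branches. Let $[u]$ be the set of lines passing through $u$. As $t\uparrow\zeta$, the labels $E_t$ increase to a line $E$. We denote by $\hP$ the law of $(\omega,E)$. We keep the notation $\nu_t,W_t,\zeta$ under $\hP$, and put $W_\zeta:=\limsup_{t\uparrow\zeta}W_t$.

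\begin{theorem}\label{thm:girsanov}
Suppose that Assumption \ref{ass} holds, and let $H$ be non-negative and measurable.
\begin{enumerate}
\item For every stopping time $S$,
\[
\E\Big[\one_{\{S<\zeta\}}\sum_{u\in\G(S)}w_S(u)H(u,\omega_S)\Big]=W_0\,\hE\big[\one_{\{S<\zeta\}}H(E_S,\omega_S)\big].
\]
\item As $t\uparrow\zeta$, $W_t$ converges to $W_\zeta$, in $[0,\infty)$ $\PP$-a.s.\ and in $(0,\infty]$ $\hP$-a.s. There is $\PP$-a.s.\ a unique measure $\W$ on lines such that $\W([u])=\lim_{t\uparrow\zeta}\sum_{v\in\G(t),\,u\preceq v}w_t(v)$ for all $u$, and
\begin{equation}\label{eq:terminal}
\E\Big[\int H(\ell,\omega)\,\W(\dd\ell)\Big]=W_0\,\hE\big[H(E,\omega)\,\one_{\{W_\zeta<\infty\}}\big].
\end{equation}
\end{enumerate}
\end{theorem}

The formula of \cite{Medous} is point (i) for a deterministic $S$, with $H$ multiplied by $p_u/w_S(u)$, where $p_u$ is the probability of sampling $u$. Point (ii) follows from (i) by the usual Lebesgue decomposition. It shows that $\E[W_\zeta]=W_0\,\hP(W_\zeta<\infty)$, and it describes a line sampled from $\W/W_\zeta$ jointly with the whole future of the population. The difficulty is to identify the event $\{W_\zeta<\infty\}$.

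To this end we introduce the rates
\[
k_t(u):=\int_{\{v=u\}}\frac{w_t(u)\,(\rho^u_t-1)^2}{1+w_t(u)\,|\rho^u_t-1|}\,\dd q_t,\qquad
j_t(u):=\int_{\{v\ne u\}}\frac{(\rho^u_t-1)^2}{1+|\rho^u_t-1|}\,\dd q_t,
\]
and their integrals along the spine,
\[
\K_t:=\int_0^tk_s(E_s)\,\dd s,\qquad \J_t:=\int_0^tj_s(E_s)\,\dd s .
\]
Both are functionals of the marginal process $(X^{E_t}_t,\nu_t)$. For $r\ge0$ we have $\frac14\phi(r-1)\le(\sqrt r-1)^2\le2\phi(r-1)$. Hence $\J$ is comparable to the Hellinger process between the biased and the original dynamics outside the spine. It vanishes if $\psi$ does not depend on $\nu$.

Let $\Sigma_t$ be the sum of the weights at birth of the non-spinal children of the spine born in $(0,t]$, and let
\[
M_t:=w_t(E_t)+\Sigma_t .
\]
We will see that $M_t$ has $\hP$-a.s.\ a limit $M_\zeta\in[0,\infty]$. An event $e$ makes $W$ jump by $\Delta^W_t(e):=\sum_uw_{t-}(u)(\rho^u_t(e)-1)$, and we set
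\[
h_t:=\int\phi\big(\Delta^W_t/W_{t-}\big)\,\dd q_t,\qquad\HH_t:=\int_0^th_s\,\dd s,
\]
with $h_t=0$ after extinction. Finally, $\psi$ is \emph{of product form} if $\psi(x,\nu,t)=\psi^{\mathrm{ind}}(x,t)\,\psi^{\mathrm{pop}}(\nu,t)$. The weight $1/\langle\nu,1\rangle$ of \cite{Bansaye} and the weights used for simulation in \cite{Medous} are of this form. Our main result is the following.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the following statements hold $\hP$-almost surely.
\begin{enumerate}
\item On the event $\{\J_\zeta<\infty\}$,
\[
W_\zeta<\infty\iff\K_\zeta<\infty\iff M_\zeta<\infty .
\]
\item If $\psi$ is of product form and two of $W_\zeta$, $\K_\zeta$, $\J_\zeta$ are finite, then so is the third.
\item For every $\psi$, $W_\zeta<\infty\iff\HH_\zeta<\infty$.
\end{enumerate}
In particular, if $\J_\zeta<\infty$ $\hP$-a.s., then \eqref{eq:terminal} holds with $\{\K_\zeta<\infty\}$ in place of $\{W_\zeta<\infty\}$, and
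\[
\E[W_\zeta]=W_0\,\hP(\K_\zeta<\infty).
\]
\end{theorem}

Points (i) and (ii) are the new part. Point (iii) is the classical criterion mentioned in the introduction. Unlike $\K$ and $\J$, the functional $\HH$ depends on the weights of all individuals, and hence on all their ancestral trajectories.

\begin{remark}
Take $\psi\equiv1$, and suppose that each individual is replaced by $n$ children at a constant rate $B_n$, with $\Lambda=\sum_n(n-1)B_n>0$. Then $\J=0$, $w_t(u)=e^{-\Lambda t}$ and
\[
\K_\infty=\frac1\Lambda\sum_nB_n\,|n-1|\log\big(1+|n-1|\big).
\]
Thus $\K$ plays the role of the $L\log L$ moment.
\end{remark}

\section{Kesten--Stigum criteria}\label{sec:llogl}

We now derive conditions on the coefficients. Assumption \ref{ass} is in force throughout. For $r\ge0$, let $\overline\Pi(r)$ and $\underline\Pi(r)$ be the supremum and the infimum over all states of
\[
\frac{1}{\psi(x,\nu,t)}\int Z\,\one_{\{Z>r\}}\,Q(x,\nu,t;\dd\y).
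\]
This is the rate at which the spine produces an offspring with $Z>r$.

\begin{corollary}\label{cor:general}
Suppose that $\hP(\zeta=\infty)=1$.
\begin{enumerate}
\item If $\inf\Lambda>0$, $0<\underline\Pi(0)\le\overline\Pi(0)<\infty$ and $\int_1^\infty\overline\Pi(r)\frac{\dd r}{r}<\infty$, then
\[
\E[W_\zeta]\ge W_0\,\hP(\J_\zeta<\infty),
\]
with equality if $\psi$ is of product form.
\item If $\sup\Lambda<\infty$ and $\int_1^\infty\underline\Pi(r)\frac{\dd r}r=\infty$, then $W_\zeta=0$ $\PP$-a.s.
\end{enumerate}
\end{corollary}

This contains both parts of \cite[Theorem 3.2]{Medous}. Indeed, by Fubini's theorem, the logarithmic moments used there, multiplied by the bounds on the branching rate of the spine, bound our two integrals from above and from below respectively. In (i), the invariance hypothesis $\J=0$ is replaced by $\J_\zeta<\infty$, which is also necessary for product weights. In (ii), the hypothesis on the share of $\psi$ carried by a single child is removed.

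The condition $\J_\zeta<\infty$ is natural for mean-field weights. Write $B_n(x,\nu,t):=Q(x,\nu,t;\X^n)$.

\begin{corollary}\label{cor:meanfield}
Suppose that $\inf\Lambda>0$, that $\sum_n(n+1)B_n$ is bounded, and that
\[
\int_1^\infty\sup_{(x,\nu,t)}\sum_{n>r}nB_n(x,\nu,t)\,\frac{\dd r}r<\infty .
\]
Suppose also that $\psi$ is bounded away from $0$ and $\infty$, and that the replacement of an individual by $n$ children, in a population of size $N$, changes the value of $\psi$ for any other individual by at most $C(n+1)/N$. Then $\E[W_\zeta]=W_0$.
\end{corollary}

The last hypothesis holds for $\psi(x,\nu,t)=F\big(x,\langle\nu,f\rangle/\langle\nu,1\rangle,t\big)$ when $f$ is bounded and $F$ is uniformly Lipschitz in its second variable.

For $\psi\equiv1$ we can find the best possible uniform conditions. Fix $0<c<C$ and a non-empty set $\mathcal P$ of non-negative sequences $B=(B_n)_{n\ge0}$ such that $\sum_n(n-1)B_n\ge c$ and $\sum_n(n+1)B_n\le C$. A \emph{$\mathcal P$-population} is any population, with arbitrary traits and interactions, such that $(B_n(x,\nu,t))_n\in\mathcal P$ in every state. Put $\Pi_B(r):=\sum_{n>r}nB_n$.

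\begin{corollary}\label{cor:uniform}
Let $\psi\equiv1$.
\begin{enumerate}
\item We have $\E[W_\zeta]=W_0$ for every $\mathcal P$-population if and only if $\int_1^\infty\sup_{B\in\mathcal P}\Pi_B(r)\frac{\dd r}r<\infty$. In that case $W_\zeta>0$ $\PP$-a.s.\ on survival.
\item We have $W_\zeta=0$ $\PP$-a.s.\ for every $\mathcal P$-population if and only if $\int_1^\infty\inf_{B\in\mathcal P}\Pi_B(r)\frac{\dd r}r=\infty$.
\end{enumerate}
\end{corollary}

Without interactions, sufficient conditions of this shape appear in \cite{Athreya,BK}. The condition in (i) is strictly weaker than the condition $\sum_nn\log n\,\sup_{\mathcal P}B_n<\infty$ that results from \cite[Corollary 3.3]{Medous}. For example, let $\mathcal P$ consist of the sequences with $B_2=1$, $B_m=1/(m\log^2m)$ for one $m\ge3$, and no other non-zero term. The series diverges, whereas $\sup_{\mathcal P}\Pi_B(r)\le1/\log^2r$ for $r\ge2$.

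In the single-type setting of \cite{Bansaye}, the criterion can follow the dependence on the population size; see \cite{Klebaner} for related results in discrete time.

\begin{corollary}\label{cor:density}
Let $\psi\equiv1$. Suppose that the rates $B_n(N)$ depend only on the population size $N$, and that $0<c\le\sum_n(n-1)B_n(N)\le C$. Put $I_i:=\{2^i,\dots,2^{i+1}-1\}$ and
\[
\gamma(N):=\sum_nB_n(N)\frac{(n-1)^2}{N+|n-1|}.
\]
If $\sum_i\max_{I_i}\gamma<\infty$, then $\E[W_\zeta]=W_0$. If $\sum_i\min_{I_i}\gamma=\infty$, then $W_\zeta=0$ $\PP$-a.s. For monotone $\gamma$, the first or the second case occurs according as $\sum_N\gamma(N)/N$ converges or diverges.
\end{corollary}

We end with the setting of \cite{BK}. Consider a branching process in discrete time without interactions, with types in $\X$ and finitely many children per individual. Let $\psi>0$ be mean-harmonic, so that $W_n:=\sum_{|u|=n}\psi(X^u)$ is a martingale. Under the spinal law $\hP_x$, the types $(Y_n)$ of the spine form a Markov chain with kernel $\psi(x)^{-1}\E_x\big[\sum_{|u|=1}\psi(X^u)\one_{\{X^u\in\dd y\}}\big]$.

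\begin{corollary}\label{cor:discrete}
In this setting,
\[
\E_x\big[\lim_nW_n\big]=\psi(x)\,\hP_x\Big(\sum_{n\ge0}\kappa(Y_n)<\infty\Big),\quad\text{where}\quad
\kappa(x):=\frac1{\psi(x)}\E_x\Big[\frac{(W_1-\psi(x))^2}{1+|W_1-\psi(x)|}\Big].
\]
Moreover, $\hP_x$-a.s., the series converges if and only if $\sup_n\psi(Y_n)<\infty$ and the sum of $\psi$ over all the siblings of the spine is finite.
\end{corollary}

No irreducibility or recurrence is assumed. When the type is the generation number, the second form is the criterion of \cite[Theorem 1.2]{Iyer}.

\section{Yule processes with interacting weights}\label{sec:yule}

We now ask whether another functional of the spine could cover the event $\{\J_\zeta=\infty\}$. Let $\Xi_t$ and $\Xi'_t$ be the images under $\rho^{E_t}_t$ of the restrictions of $q_t$ to $\{v=E_t\}$ and to $\{v\ne E_t\}$. We call \emph{spinal data} the process $(w_t(E_t),\Sigma_t,\Xi_t,\Xi'_t)_{t<\zeta}$. It determines $\K$, $\J$ and $M$.

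\begin{theorem}\label{thm:nogo}
Let $\beta:\mathbb{R}_+\to[0,1]$ be measurable with $\int_0^\infty\beta=\infty$. There exist a population and two weight functions $\psi_1,\psi_2$, satisfying Assumption \ref{ass}, with the following properties.
\begin{enumerate}
\item The spinal data have the same law for $\psi_1$ and for $\psi_2$. In both cases $\zeta=\infty$, $\K\equiv0$ and $\J_t=\frac16\int_0^t\beta$.
\item For $\psi_1$ we have $\E[W_\zeta]=W_0$, and for $\psi_2$ we have $W_\zeta=0$ $\PP$-a.s.
\end{enumerate}
\end{theorem}

In this example the weight of each individual is perturbed by the events of one other individual. The perturbations average out if they come from different sources, and they accumulate if they come from a common one. The spinal data do not distinguish the two situations.

\begin{remark}
On $\{\J_\zeta=\infty\}$, the condition $\K_\zeta<\infty$ is not necessary either. Suppose that an individual splits in two at rate $1$ when $N=1$, that each individual dies at rate $1$ when $N=2$, and that $\psi=1/N$. Then $\Lambda=0$ and $W\equiv1$. However $k=1/3$ and $j=1/2$ whenever $N=2$, so that $\K_\zeta=\J_\zeta=\infty$.
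\end{remark}

Theorem \ref{thm:main} also decides the case of the Yule process with competition of \cite[Section 4]{Medous}, to which the criterion of that paper does not apply. There, an individual of mass $x$ divides at rate $r(t)x$ into masses $\theta x$ and $(1-\theta)x$. The fraction $\theta$ has a density $p$ with $K:=\int_0^1\frac{p(\theta)}{\theta(1-\theta)}\dd\theta<\infty$. The weight function is $\psi(x,\nu,t)=x/\prod_u\big(r(t)Kx_u\big)$, and the spine process does not explode. At a division of $v$, all the ratios $\rho^u$ are equal to $1/\big(r(t)Kx_v\theta(1-\theta)\big)$. With $\widehat p(\theta):=p(\theta)/(K\theta(1-\theta))$, the divisions alone give
\[
h_t\ge\frac12\sum_{v\in\G(t)}\int_0^1\Big(\sqrt{\widehat p}-\sqrt{r(t)x_v\,p}\Big)^2\dd\theta\ge\frac{N_t}2\Big(1-\Big(\int_0^1\sqrt{p\,\widehat p}\;\dd\theta\Big)^2\Big).
\]
The two probability densities differ, so $\HH_\infty=\infty$. Hence the martingale is degenerate for all values of the parameters.

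\section{Proofs}

We use three standard facts on marked point processes \cite{Bremaud}. The first is the compensation formula: the expected sum of a non-negative or integrable predictable function over the events equals its expected integral against the intensity. The second is that a counting process with a continuous compensator has infinitely many points if and only if its compensator diverges, almost surely. The third is the structure of stopping times \cite[Appendix A2]{Bremaud}: if $S$ is a stopping time, then $\{T_m\le S\}$ depends only on the first $m$ events, and on this event $S\wedge T_{m+1}=S_m\wedge T_{m+1}$ for a measurable function $S_m$ of these events.

Let $\lambda_t:=\tau_t+\sum_{u\in\G(t)}\htau^u_t$, so that $\int|\rho^u_t-1|\,\dd q_t\le\lambda_t$ for every $u$. We localize with
\[
\sigma_m:=T_m\wedge m\wedge\inf\Big\{t<\zeta:\int_0^t(1+W_s)\lambda_s\,\dd s\ge m\Big\}.
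\]
By Assumption \ref{ass}, $\sigma_m<\zeta$ and $\sigma_m\uparrow\zeta$. The $\sigma$-fields $\F_{\sigma_m}$ generate $\F$. Inside integrals with respect to time we often omit the indices $t$ and $t-$.

\subsection{Proofs of Section \ref{sec:results}}

\begin{proof}[Proof of Theorem \ref{thm:girsanov}]
(i) The event $\{S<\zeta\}$ is the disjoint union of the events $\{T_m\le S<T_{m+1}\}$, so it is enough to work on one of them. It equals $\{T_m\le S\}\cap\{S_m<T_{m+1}\}$, and $S=S_m$ on it. Restricted to this event, the law under $\PP$ of the first $m$ events $(t_i,e_i)$ is
\[
\one_{\{T_m\le S,\ S_m<\infty\}}\exp\Big(-\int_0^{S_m}\tau_s\,\dd s\Big)\prod_{i=1}^mq_{t_i}(\dd e_i)\,\dd t_i .
\]
Fix $u\in\G(S_m)$ and put $r_i:=\psi(X^u_{t_i},\nu_{t_i},t_i)/\psi(X^u_{t_i-},\nu_{t_i-},t_i)$. Suppose that the spine is the ancestor of $u$ just before $t_i$. The intensity with which $e_i$ occurs and the spine remains an ancestor of $u$ is $r_i\,q_{t_i}(\dd e_i)$, whether or not the spine is the parent in $e_i$. Hence the law under $\hP$ of the first $m$ events, restricted in addition to $\{E_S=u\}$, is
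\[
\one_{\{T_m\le S,\ S_m<\infty\}}\frac{w_0(u)}{W_0}\exp\Big(-\int_0^{S_m}\htau^u_s\,\dd s\Big)\prod_{i=1}^mr_i\,q_{t_i}(\dd e_i)\,\dd t_i .
\]
By \eqref{eq:drift}, $w_{S_m}(u)=w_0(u)\prod_ir_i\exp\int_0^{S_m}(\tau_s-\htau^u_s)\,\dd s$. The second measure therefore has density $w_S(u)/W_0$ with respect to the first. Summing over $u$ and $m$ proves (i).

(ii) Let $S\le S'\le\sigma_m$ be stopping times and $D\in\F_S$. By (i),
\[
\E[W_{S'};D]=W_0\,\hP(D)=\E[W_S;D],\qquad W_0\,\hE[1/W_{S'};D]=\PP(D,\,W_{S'}>0)\le W_0\,\hE[1/W_S;D].
\]
Thus $W_{t\wedge\sigma_m}$ is a $\PP$-martingale and $1/W_{t\wedge\sigma_m}$ is a $\hP$-supermartingale, both non-negative. Doob's upcrossing inequality is uniform in $m$. Together with Fatou's lemma, it gives the two convergence statements.

Let $W^u_t$ be the total weight of the individuals $v\in\G(t)$ with $u\preceq v$. Let $D_l$ be the event that $u$ is born by time $\sigma_l$, and consider the measure $\mu:=W_0\,\hP(\,\cdot\cap D_l\cap\{E\in[u]\})$ on $\F$. By (i), for stopping times $\sigma_l\le S<\zeta$, the density of $\mu$ with respect to $\PP$ on $\F_S$ is $\one_{D_l}W^u_S$. As above, $W^u_t$ converges $\PP$-a.s.\ to a limit $W^u_\zeta$. If $u$ branches, $W^u_\zeta$ is the finite sum of the $W^{ui}_\zeta$. These numbers therefore define a unique measure $\W$ on lines.

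The Lebesgue decomposition \cite[Theorem 4.3.5]{Durrett} states that, for $D\in\F$,
\[
\mu(D)=\E\big[W^u_\zeta;D\cap D_l\big]+\mu\big(D\cap\{\limsup\nolimits_mW^u_{\sigma_m}=\infty\}\big).
\]
We apply it to $D\cap\{W_\zeta<\infty\}$, for which the last term vanishes, and let $l\to\infty$. This is \eqref{eq:terminal} for $H=\one_{[u]}(\ell)\one_D(\omega)$. A monotone class argument concludes the proof.
\end{proof}

We record two consequences. First, $\hP$-a.s.,
\begin{equation}\label{eq:bounds}
\inf_{t<\zeta}W_t>0,\qquad\text{and}\qquad\sup_{t<\zeta}W_t<\infty\ \text{ on }\{W_\zeta<\infty\}.
\end{equation}
Second, by (i) and Fubini's theorem, every non-negative measurable function $F_t(u)$ of $(u,\omega_t)$ satisfies
\begin{equation}\label{eq:mto}
\E\int_0^\zeta\sum_{u\in\G(t)}w_t(u)F_t(u)\,\dd t=W_0\,\hE\int_0^\zeta F_t(E_t)\,\dd t .
\end{equation}

The proof of Theorem \ref{thm:main} rests on three lemmas. Let $a_t(u)$ be a measurable function of $(u,\omega_t)$ with $0\le a_t(u)\le\lambda_t$. The rates $k$, $j$, $k+j$ and $h$ all satisfy this bound, since $\phi_b(x)\le|x|$. We define the discounted weights by
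\[
A_t(u):=\int_0^ta_s(u)\,\dd s,\qquad\tw_t(u):=e^{-A_t(u)}w_t(u),\qquad V_t:=\sum_{u\in\G(t)}\tw_t(u)\le W_t .
\]
An event $e$ makes $V$ jump by
\[
\Delta_t(e):=\sum_u\tw_{t-}(u)\big(\rho^u_t(e)-1\big)\ge-V_{t-}.
\]
We write $\I[F]:=\E\int_0^\zeta\int F\,\dd q_t\,\dd t$.

\begin{lemma}\label{lem:discount}
With this notation, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\E\int_0^\zeta\sum_u\tw_t(u)a_t(u)\,\dd t\le W_0$.
\item $\I\big[\phi(\Delta)(1+V)^{-3}\big]\le1$.
\item For all $L>0$ and $m$, $\ \E[\phi_L(V_{\sigma_m})]\le\phi_L(W_0)+2\,\I[\phi_{L+V}(\Delta)]$.
\item If $\I[\phi_{1+V}(\Delta)]<\infty$, then $W_\zeta<\infty$ $\hP$-a.s.\ on $\{\int_0^\zeta a_t(E_t)\,\dd t<\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A_t:=A_t(E_t)$ under $\hP$. By \eqref{eq:mto}, the left-hand side of (a) equals $W_0\,\hE[1-e^{-A_\zeta}]$. This proves (a).

Between events, $\dot V=-\int\Delta\,\dd q-\sum_u\tw(u)a(u)$ by \eqref{eq:drift}. Both $\int|\Delta|\,\dd q$ and $\sum_u\tw(u)a(u)$ are at most $W\lambda$, whose integral over $[0,\sigma_m]$ is at most $m$. If $g$ is $\mathcal C^1$ with $0\le g'\le1$, the compensation formula therefore gives
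\begin{equation}\label{eq:dynkin}
\E[g(V_{\sigma_m})]\le g(W_0)+\E\int_0^{\sigma_m}\!\!\int\big[g(V+\Delta)-g(V)-g'(V)\Delta\big]\,\dd q\,\dd t .
\end{equation}
For $g=\phi_L$ on $\mathbb{R}_+$ the bracket equals
\[
R_L:=\frac{L^2\Delta^2}{(L+V)^2(L+V+\Delta)},
\]
and for $g(x)=x-\phi_L(x)=Lx/(L+x)$ it equals $-R_L$.

The second choice, with $L=1$, gives $\I[R_1]\le1$. Since $1+V+\Delta\le(1+V)(1+|\Delta|)$, we get (b).

For (c) we take $g=\phi_L$ and check that $R_L\le2\phi_{L+V}(\Delta)$. This is clear if $\Delta\ge0$. If $-V\le\Delta<0$, then $L+V+\Delta\ge L$, so that $R_L\le\Delta^2/(L+V)\le2\phi_{L+V}(\Delta)$.

Under the hypothesis of (d), the right-hand side of (c) tends to $0$ as $L\to\infty$, by dominated convergence. Since $\phi_L(x)\ge x/2$ for $x\ge L$, the sequence $(V_{\sigma_m})$ is uniformly integrable under $\PP$. By Theorem \ref{thm:girsanov}(i), for $r>0$,
\[
W_0\,\hE\big[e^{-A_\zeta};W_{\sigma_m}>r\big]\le W_0\,\hE\big[e^{-A_{\sigma_m}};W_{\sigma_m}>r\big]=\E\big[V_{\sigma_m};W_{\sigma_m}>r\big].
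\]
As $\PP(W_{\sigma_m}>r)\le W_0/r$, the last term tends to $0$ as $r\to\infty$, uniformly in $m$. Fatou's lemma gives $\hE[e^{-A_\zeta};W_\zeta=\infty]=0$, which is (d).
\end{proof}

The second lemma involves the analogue of $\K$ in which all events are counted,
\[
\K^*_t:=\int_0^t\!\!\int\phi_{1/w_s(E_s)}\big(\rho^{E_s}_s-1\big)\,\dd q_s\,\dd s .
\]
By \eqref{eq:phi},
\begin{equation}\label{eq:Kstar}
\K_\zeta\le\K^*_\zeta\le\K_\zeta+\big(1\vee\sup\nolimits_{t<\zeta}W_t\big)\J_\zeta .
\end{equation}

\begin{lemma}\label{lem:M}
For every $\psi$, $\hP$-a.s., $M_t$ converges to some $M_\zeta\in[0,\infty]$ as $t\uparrow\zeta$, and $M_\zeta<\infty$ if and only if $\K^*_\zeta<\infty$.
\end{lemma}

\begin{proof}
We work under $\hP$, in the filtration generated by the events and the spine. Write $w=w_t(E_t)$, $\rho=\rho^{E_t}_t$ and $\Delta^M=w(\rho-1)\ge-w$. An event makes $M$ jump by $\Delta^M$, whichever child becomes the spine. Events have intensity $\rho\,q=(1+\Delta^M/w)\,q$, and $\dot M=-\int\Delta^M\dd q$ between them. For $g(x)=x/(L+x)$, a direct computation using $M=w+\Sigma$ gives
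\[
\rho\,\big[g(M+\Delta^M)-g(M)\big]-g'(M)\Delta^M=\frac{L\,(L+\Sigma)\,(\Delta^M)^2}{w\,(L+M)^2(L+M+\Delta^M)}=:R'_L\ge0 .
\]
Hence $g(M_t)-\int_0^t\int R'_L\,\dd q\,\dd s$, stopped at $\sigma_m$, is a martingale. So $M/(1+M)$, stopped at $\sigma_m$, is a submartingale with values in $[0,1]$. The upcrossing inequality gives the convergence of $M_t$.

The integrand of $\K^*$ is $\phi(\Delta^M)/w$, and $R'_1\ge\phi(\Delta^M)/(w(1+M)^3)$. Therefore
\[
\hE\int_0^\zeta(1+M_t)^{-3}\,\dd\K^*_t\le1,
\]
and $\K^*_\zeta<\infty$ on $\{M_\zeta<\infty\}$.

Conversely, $R'_L\le\phi_L(\Delta^M)/w$. This is clear if $\Delta^M\ge0$. If $\Delta^M<0$, it follows from $L+M+\Delta^M\ge L+\Sigma$ and $|\Delta^M|\le M$. Fix $r>0$ and let $S:=\zeta\wedge\inf\{t:\K^*_t\ge r\}$. Then
\[
\hE\Big[\frac{M_{\sigma_m\wedge S}}{L+M_{\sigma_m\wedge S}}\Big]\le\frac{W_0}{L}+\hE\int_0^S\!\!\int\frac{\phi_L(\Delta^M)}w\,\dd q\,\dd t .
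\]
By Fatou's lemma, the right-hand side is at least $\hP(\K^*_\zeta<r,\,M_\zeta=\infty)$. Since $\K^*_S\le r$, it tends to $0$ as $L\to\infty$, by dominated convergence. As $r$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:projection}
Let $F_t(u)\ge0$ be a measurable function of $(u,\omega_t)$ such that $\overline F_t:=\sum_uw_t(u)F_t(u)/W_t$ is right-continuous. Then, $\hP$-a.s., $\liminf_{t\uparrow\zeta}F_t(E_t)>0$ implies $\liminf_{t\uparrow\zeta}\overline F_t>0$.
\end{lemma}

\begin{proof}
Fix $m$ and $\eta>0$, and let $D$ be the event that $F_t(E_t)\ge\eta$ for all $t\in[\sigma_m,\zeta)$. Let $S$ be the infimum of the times $t\in[\sigma_m,\zeta)$ with $\overline F_t<\varepsilon$, with $\inf\emptyset=\infty$. By Theorem \ref{thm:girsanov}(i), applied twice,
\[
\eta\,\hP(D,\,S<\zeta)\le\hE[F_S(E_S);S<\zeta]=\hE[\overline F_S;S<\zeta]\le\varepsilon .
\]
We let $\varepsilon\to0$, then take the union over $m$ and rational $\eta$.
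\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For an event $e=(v,\y)$ we split the jump of $V$ as $\Delta=\Delta'+\Delta''$, where
\[
\Delta':=\tw(v)(\rho^v-1),\qquad\Delta'':=\sum_{u\ne v}\tw(u)(\rho^u-1).
\]
We have $\phi(\Delta')=\tw(v)\,\phi_{1/\tw(v)}(\rho^v-1)$, so \eqref{eq:phi} gives
\begin{equation}\label{eq:own}
\sum_u\tw(u)\,e^{-A(u)}k(u)\le\int\phi(\Delta')\,\dd q\le\sum_u\tw(u)\,k(u).
\end{equation}
Since $\phi$ is convex and $\phi(0)=0$, Jensen's inequality with the coefficients $\tw(u)/V$ gives $\phi_V(\Delta'')\le\sum_{u\ne v}\tw(u)\phi(\rho^u-1)$. Hence
\begin{equation}\label{eq:int}
\int\phi_V(\Delta'')\,\dd q\le\sum_u\tw(u)\,j(u).
\end{equation}

\emph{Proof of (i): sufficiency.} Take $a=k+j$. By \eqref{eq:phi}, $\phi_{1+V}(\Delta)\le2\phi(\Delta')+2\phi_V(\Delta'')$. Then \eqref{eq:own}, \eqref{eq:int} and Lemma \ref{lem:discount}(a) give $\I[\phi_{1+V}(\Delta)]\le2W_0$. By Lemma \ref{lem:discount}(d), $W_\zeta<\infty$ on $\{\K_\zeta+\J_\zeta<\infty\}$.

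\emph{Proof of (i): necessity.} Take $a=j$. By \eqref{eq:phi},
\[
\phi(\Delta')\le2\phi(\Delta)+2(1+V)\phi_V(\Delta'').
\]
Lemma \ref{lem:discount}(a,b) and \eqref{eq:int} give $\I[\phi(\Delta')(1+V)^{-3}]\le2+2W_0$. Using $V\le W$, the lower bound in \eqref{eq:own} and \eqref{eq:mto}, we obtain
\[
W_0\,\hE\int_0^\zeta\frac{e^{-2\J_t}}{(1+W_t)^3}\,\dd\K_t\le2+2W_0 .
\]
In view of \eqref{eq:bounds}, $\K_\zeta<\infty$ on $\{W_\zeta+\J_\zeta<\infty\}$.

\emph{Proof of (i): the process $M$.} If $M_\zeta<\infty$, then $\K_\zeta\le\K^*_\zeta<\infty$ by Lemma \ref{lem:M}. If $\K_\zeta+\J_\zeta<\infty$, then $W$ is bounded by the first step. So $\K^*_\zeta<\infty$ by \eqref{eq:Kstar}, and $M_\zeta<\infty$ by Lemma \ref{lem:M}.

\emph{Proof of (ii).} By (i), we only need to show that $\J_\zeta<\infty$ on $D:=\{W_\zeta+\K_\zeta<\infty\}$. Take $a=k$ and put $b_t(v):=V_t-\tw_t(v)$. As $\psi$ is of product form, the ratio $\rho^u(e)$ is the same for all $u\ne v$. Therefore
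\[
\phi(\Delta'')=\sum_{u\ne v}\tw(u)\,\phi_{1/b(v)}(\rho^u-1).
\]
Since $\phi(\Delta'')\le2\phi(\Delta)+2\phi(\Delta')$, Lemma \ref{lem:discount}(a,b) and \eqref{eq:own} give $\I[\phi(\Delta'')(1+W)^{-3}]\le2+2W_0$. By \eqref{eq:mto} and \eqref{eq:bounds}, it follows that
\begin{equation}\label{eq:product}
\int_0^\zeta\!\!\int_{\{v\ne E_t\}}\phi_{1/b_t(v)}\big(\rho^{E_t}_t-1\big)\,\dd q_t\,\dd t<\infty\qquad\hP\text{-a.s. on }D.
\end{equation}
We have $\phi_{1/b}\ge(1\wedge b)\phi$, and $\J_t<\infty$ for $t<\zeta$. It is thus enough to prove that, on $D$,
\begin{equation}\label{eq:goal}
\liminf_{t\uparrow\zeta}\ \min_{v\ne E_t}b_t(v)>0 .
\end{equation}

For $v\ne E_t$ we have $b_t(v)\ge\tw_t(E_t)\ge e^{-\K_\zeta}w_t(E_t)$. So \eqref{eq:product} and \eqref{eq:phi} give $\K^*_\zeta<\infty$ on $D$. By Lemma \ref{lem:M}, $M_t$ has a finite limit. Since $\Sigma$ is non-decreasing, $w_t(E_t)$ converges too. If its limit is positive, \eqref{eq:goal} follows from the same lower bound on $b_t(v)$.

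Suppose now that $w_t(E_t)\to0$. Lemma \ref{lem:projection} with $F_t(u)=e^{-A_t(u)}$ gives $\liminf V_t/W_t>0$ on $D$, and so $\liminf V_t>0$ by \eqref{eq:bounds}. Hence $\liminf b_t(E_t)>0$. We apply Lemma \ref{lem:projection} again, with $F_t(u)=e^{-A_t(u)}b_t(u)$, and obtain
\[
\liminf_{t\uparrow\zeta}\frac1{W_t}\sum_u\tw_t(u)b_t(u)>0 .
\]
For every $v\in\G(t)$, separating the term $u=v$ shows that $\sum_u\tw(u)b(u)\le2Vb(v)\le2Wb(v)$. This proves \eqref{eq:goal}.

\emph{Proof of (iii).} Take $a_t(u)=h_t$. Then $V=e^{-\HH}W$ and $\Delta=e^{-\HH}\Delta^W$, so that $\int\phi_V(\Delta)\,\dd q=Vh$. By Lemma \ref{lem:discount}(a,d), $W_\zeta<\infty$ on $\{\HH_\zeta<\infty\}$. For the converse take $a=0$. By \eqref{eq:phi}, $\int\phi(\Delta^W)\,\dd q\ge(1\wedge W)Wh$. Lemma \ref{lem:discount}(b) and \eqref{eq:mto} give
\[
W_0\,\hE\int_0^\zeta\frac{1\wedge W_t}{(1+W_t)^3}\,\dd\HH_t\le1,
\]
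and we conclude with \eqref{eq:bounds}.
\end{proof}

\subsection{Proofs of Section \ref{sec:llogl}}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Let $T^*_i$ be the branching times of the spine and $Z_i$ the corresponding values of $Z$.

(i) Let $c:=\inf\Lambda$. Since $\underline\Pi(0)>0$, the $T^*_i$ are all finite, and they tend to $\zeta=\infty$. By compensation,
\[
\hE\sum_i1\wedge\big(e^{-cT^*_i}Z_i\big)\le\int_0^\infty\big(e^{-ct/2}\,\overline\Pi(0)+\overline\Pi(e^{ct/2})\big)\,\dd t<\infty .
\]
The children born at time $T_i^*$ have total weight at most $e^{-cT^*_i}Z_i$. Hence $M_{T^*_m}\le\sum_ie^{-cT^*_i}Z_i<\infty$ for all $m$. By Lemma \ref{lem:M}, $M_\zeta$ and $\K_\zeta$ are finite $\hP$-a.s. Theorem \ref{thm:main}(i,ii) gives the result.

(ii) Let $C>0$ be an upper bound for $\Lambda$. The number of indices $i$ with $Z_i>e^{2CT^*_i}$ has total compensator at least $\int_0^\infty\underline\Pi(e^{2Ct})\,\dd t=\infty$, so it is infinite. For these indices $W_{T^*_i}\ge e^{-CT^*_i}Z_i\ge e^{CT^*_i}$. Thus $W_\zeta=\infty$ $\hP$-a.s., and $\E[W_\zeta]=0$.
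\end{proof}

For a sequence $B$ with $\sum_n(n+1)B_n\le C$, and $s>0$, put
\[
\Theta_B(s):=\sum_nB_n(n+1)\big(1\wedge s(n+1)\big)\le C .
\]
Splitting the sum at $n=s^{-1/2}$ gives
\begin{equation}\label{eq:theta}
\Theta_B(s)\le2C\sqrt s+2\Pi_B(s^{-1/2}),\qquad 0<s\le1 .
\end{equation}
Let $\overline\Theta$ be the supremum of $\Theta_B$ over a family of such sequences satisfying $\int_1^\infty\sup_B\Pi_B(r)\frac{\dd r}r<\infty$. Then, for all $s,c>0$,
\begin{equation}\label{eq:dini}
\int_0^\infty\overline\Theta(se^{-ct})\,\dd t=\frac1c\int_0^s\overline\Theta(r)\frac{\dd r}r<\infty .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:meanfield}]
Let $c:=\inf\Lambda$. There is a constant $C_1$ such that $w_t(u)\le C_1e^{-ct}$ and, for an event in which $v$ has $n$ children,
\[
|\rho^v-1|\le C_1(n+1),\qquad|\rho^u-1|\le C_1\Big(1\wedge\frac{n+1}{N}\Big)\quad\text{for }u\ne v .
\]
Therefore $k_t(u)\le C_1\overline\Theta(C_1^2e^{-ct})$ and $j_t(u)\le C_1^2\,\overline\Theta(1/N_t)$. Moreover $1/N_t\le C_1e^{-ct}/\inf_sW_s$, and this infimum is positive $\hP$-a.s. By \eqref{eq:dini}, $\K_\zeta+\J_\zeta<\infty$ $\hP$-a.s. We conclude with Theorem \ref{thm:main}(i).
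\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Here $\J=0$ and $e^{-Ct}\le w_t(u)\le e^{-ct}$. The total rate is at most $CN_t\le Ce^{Ct}W_t$, so $\zeta=\infty$ $\PP$-a.s. By \eqref{eq:terminal}, $\zeta=\infty$ also holds $\hP$-a.s.\ on $\{W_\zeta<\infty\}$. If $B$ is the sequence of rates of $u$ at time $t$, then
\begin{equation}\label{eq:kbounds}
\tfrac14\,\Pi_B(2e^{Ct})\le k_t(u)\le\Theta_B(e^{-ct}).
\end{equation}
For the lower bound, note that $n>2e^{Ct}$ implies $n-1\ge n/2$ and $w_t(u)(n-1)\ge1$. Together with \eqref{eq:dini} and Theorem \ref{thm:main}(i), this shows that the two integral conditions are sufficient.

To see that they are necessary, consider a single-type population that uses a sequence $B^{(i)}\in\mathcal P$ during the time interval $[i,i+1)$. If the integral in (i) diverges, put $r_i:=2e^{C(i+1)}$ and choose $B^{(i)}$ with $\Pi_{B^{(i)}}(r_i)\ge\frac12\sup_{\mathcal P}\Pi_B(r_i)$. By \eqref{eq:kbounds}, $\K_\zeta=\infty$ on $\{\zeta=\infty\}$, so $\E[W_\zeta]=0$. If the integral in (ii) converges, put $r_i:=e^{ci/2}$ and choose $B^{(i)}$ with $\Pi_{B^{(i)}}(r_i)\le\inf_{\mathcal P}\Pi_B(r_i)+2^{-i}$. By \eqref{eq:kbounds} and \eqref{eq:theta}, $\K_\zeta<\infty$, so $\E[W_\zeta]=W_0$.

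It remains to prove positivity on survival under the condition of (i). We use Lemma \ref{lem:discount}(c) with $a=0$. Since $\int\phi_L(\Delta^W_t)\,\dd q_t\le W_t\,\overline\Theta(e^{-ct}/L)$, it gives
\[
\E[\phi_L(W_{\sigma_m})]\le W_0\Big(\frac{W_0}{L+W_0}+\frac2c\int_0^{1/L}\overline\Theta(r)\frac{\dd r}r\Big).
\]
We have $W_0=N_0\ge1$. So there is $L_0$, depending only on $\mathcal P$ and $c$, such that the right-hand side is at most $W_0/2$ for $L=L_0W_0$. As $\E[W_{\sigma_m}]=W_0$, bounded convergence yields
\[
L\,\PP(W_\zeta>0)\ge\E\Big[\frac{LW_\zeta}{L+W_\zeta}\Big]\ge\frac{W_0}2 .
\]
Thus $\PP(W_\zeta>0)\ge1/(2L_0)$ for every $\mathcal P$-population. Restarting the process at time $t$, with weights reset to $1$, changes the weights by finitely many positive factors and does not affect the event $\{W_\zeta>0\}$. Hence $\PP(W_\zeta>0\mid\F_t)\ge1/(2L_0)$ on $\{N_t\ge1\}$. L\'evy's zero-one law concludes the proof.
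\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
Here $W_t=N_t\exp(-\int_0^t\Lambda)$ and $h_t=\gamma(N_t)$. Let $S$ be the entrance time of $N$ in $I_i$. By Theorem \ref{thm:girsanov}(i), $\hE[W_S/W_{S+s};S+s<\zeta]\le1$. If $N_{S+s}\in I_i$, then $W_S/W_{S+s}\ge e^{cs}/2$. Hence $\hP(S+s<\zeta,\,N_{S+s}\in I_i)\le2e^{-cs}$, and the expected time spent in $I_i$ is at most $2/c$. This gives $\hE[\HH_\zeta]\le\frac2c\sum_i\max_{I_i}\gamma$, and the first claim follows from Theorem \ref{thm:main}(iii).

Since $N_t\le e^{Ct}W_t$ and the rates depend only on $N_t$, we have $\zeta=\infty$ $\PP$-a.s., and so $\hP$-a.s.\ on $\{W_\zeta<\infty\}$. On this event $N_t\sim W_\zeta\exp\int_0^t\Lambda$. The right-hand side is continuous, tends to infinity, and has logarithmic derivative at most $C$. For large $i$ it spends a time at least $C^{-1}\log(3/2)$ in $[\frac652^i,\frac952^i]$, during which $N_t\in I_i$. If $\sum_i\min_{I_i}\gamma=\infty$, this forces $\HH_\zeta=\infty$. By Theorem \ref{thm:main}(iii), $\hP(W_\zeta<\infty)=0$. The monotone case follows by Cauchy condensation.
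\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:discrete}]
We embed the process in an interacting population. The trait of an individual consists of its label and its type, and is constant during its life. Only the first living individual in the breadth-first order reproduces. It does so at rate $1$, with the given offspring law. Since $\psi$ depends only on the type and is mean-harmonic, $\Lambda=0$ and $\J=0$. When generation $n-1$ has finished reproducing, the continuous-time martingale equals $W_n$, so the two limits agree.

Under $\hP$ the total rate is always $1$. The waiting times between events are thus independent standard exponential variables, independent of the tree and of the spine. Consequently $\K_\zeta=\sum_n\xi_n\kappa(Y_n)$, where the $\xi_n$ are independent standard exponential variables, independent of $(Y_n)$. By Kolmogorov's three-series theorem, this sum is a.s.\ finite exactly when $\sum_n\kappa(Y_n)$ is. Both claims follow from Theorem \ref{thm:main}(i).
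\end{proof}

\subsection{Proof of Section \ref{sec:yule}}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
The population starts with two individuals. Each individual splits in two at rate $1$. At rate $\beta(t)$ it also \emph{tosses}: it is replaced by one child and draws a uniform sign $s=\pm1$. The trait of a newborn consists of its label and of the list of all the splits and tosses so far, with their labels and signs. Traits are constant during life. The trait space is countable, and the longest list present in $\nu_t$ is the whole history. In states that cannot be reached we set $Q=0$ and $\psi_1=\psi_2=1$.

Let $u_1,\dots,u_N$ be the living individuals in lexicographic order. Define $\pi_1(u_l):=u_{l+1}$, with indices modulo $N$. Define $\pi_2(u_1):=u_2$ and $\pi_2(u_l):=u_1$ for $l\ge2$. For $i=1,2$ we define $\psi_i$ recursively along the history:
\begin{itemize}
\item the two initial individuals have value $1$;
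\item at a split, each child receives half of the value of its parent;
\item at a toss of $v$ with sign $s$, the child receives the value of $v$, and the value of each $u$ with $\pi_i(u)=v$ is multiplied by $1+s/2$.
\end{itemize}
All other values are unchanged. Then $\psi_i$ is a function of the state and Assumption \ref{ass} holds. We have $\Lambda=0$, so the weights are the values of $\psi_i$.

(i) In both cases $\Xi_t=(1+\beta(t))\delta_1$ and
\[
\Xi'_t=\tfrac12\beta(t)\big(\delta_{1/2}+\delta_{3/2}\big)+\big((N_t-1)(1+\beta(t))-\beta(t)\big)\delta_1 .
\]
So $\K\equiv0$ and $\J_t=\phi(1/2)\int_0^t\beta=\frac16\int_0^t\beta$. Under both spinal laws, $(N_t,w_t(E_t),\Sigma_t)$ starts from $(2,1,0)$ and jumps from $(N,w,\Sigma)$ to
\[
(N+1,w,\Sigma),\qquad(N+1,\tfrac w2,\Sigma+\tfrac w2),\qquad(N,\tfrac{3w}2,\Sigma),\qquad(N,\tfrac w2,\Sigma),
\]
at the respective rates $N-1$, $1$, $\frac34\beta(t)$ and $\frac14\beta(t)$. The spinal data therefore have the same law. The total rate is at most $2N_t$ and $N$ is a Yule process, so $\zeta=\infty$.

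(ii) Splits do not change $W$. For $\psi_1$, the map $\pi_1$ is a bijection, and a toss of $\pi_1(u)$ changes $W$ by $\pm w(u)/2$. Thus $h_t\le\frac14\sum_uw_t(u)^2/W_t^2$. By Theorem \ref{thm:girsanov}(i) and the rates above,
\[
\hE[W_th_t]\le\frac1{4W_0}\E\sum_uw_t(u)^2=\frac14\,\hE[w_t(E_t)]=\frac14\exp\Big(-\frac t2+\frac14\int_0^t\beta\Big)\le\frac14e^{-t/4}.
\]
With \eqref{eq:bounds}, this gives $\HH_\zeta<\infty$ $\hP$-a.s., and so $\E[W_\zeta]=W_0$.

For $\psi_2$, let $\alpha:=w(u_1)/W$. A toss of $u_1$ multiplies $W$ by $1\pm(1-\alpha)/2$, and a toss of $u_2$ multiplies it by $1\pm\alpha/2$. One of $\alpha$ and $1-\alpha$ is at least $1/2$, so $h_t\ge\phi(1/4)\beta(t)$. Hence $\HH_\zeta=\infty$, and $W_\zeta=0$ $\PP$-a.s.\ by Theorem \ref{thm:main}(iii).
\end{proof}

\end{document}
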